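\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
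\newcommand{\bw}{\mathbf w}
\newcommand{\bO}{\boldsymbol\Omega}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title[Optimal Gevrey class for conformal fluids]{The optimal Gevrey class for relativistic viscous conformal fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Einstein's equations coupled to the viscous conformal fluid of Bemfica, Disconzi, and Noronha. For transport coefficients $\chi=4\eta$ and $\la\ge4\eta$, Disconzi proved existence, uniqueness, and causality for data of Gevrey order $s<17/16$. We extend this result to $s\le2$ and show that it fails for every $s>2$, even near a Friedmann solution. In the rest of the causal range of coefficients, smooth data suffice. The same conclusions hold in Minkowski background.
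\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stress-energy tensor
\begin{equation}\label{tensor}
\begin{split}
T_{\al\be}={}&\Big(\ep+\frac{3\chi}{4\ep}u^\mu\nabla_\mu\ep+\chi\nabla_\mu u^\mu\Big)\Big(u_\al u_\be+\frac13\pi_{\al\be}\Big)+u_\al Q_\be+u_\be Q_\al\\
&-\eta\,\pi_\al^\mu\pi_\be^\nu\Big(\nabla_\mu u_\nu+\nabla_\nu u_\mu-\frac23g_{\mu\nu}\nabla_\la u^\la\Big),\\
Q_\al={}&\la\Big(u^\mu\nabla_\mu u_\al+\frac1{4\ep}\pi_\al^\mu\nabla_\mu\ep\Big),
\end{split}
\end{equation}
proposed in \cite{BDN18} as a causal model of a viscous radiation fluid. The unknowns are a Lorentzian metric $g$, the energy density $\ep>0$, and the future-pointing four-velocity $u$. We write $\pi_{\al\be}=g_{\al\be}+u_\al u_\be$ and call $Q$ the heat flux. The tensor \eqref{tensor} is traceless. The field equations, with cosmological constant $\Lambda$, are
\begin{equation}\label{EE}
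R_{\al\be}-\tfrac12Rg_{\al\be}+\Lambda g_{\al\be}=T_{\al\be},\qquad u^\al u_\al=-1,
\end{equation}
and they imply
\begin{equation}\label{divT}
\nabla^\al T_{\al\be}=0.
\end{equation}
Following \cite{D}, we call \eqref{tensor}--\eqref{EE} the viscous Einstein-conformal fluid (VECF) system.

\begin{convention}
The signature is $-+++$, Greek indices take the values $0,\dots,3$, and Latin indices the values $1,2,3$. We write $\TT=\RR/2\pi\mathbb Z$. Throughout, $\eta=\eta(\ep)$ is positive and analytic on $(0,\infty)$, and
\begin{equation}\label{range}
\chi=a_1\eta,\qquad \la=a_2\eta,\qquad a_1\ge4,\qquad a_2\ge\frac{3a_1}{a_1-1},
\end{equation}
with constant $a_1,a_2$. This is the causal range found in \cite{BDN18}.
\end{convention}

Disconzi \cite{D} treated the case $a_1=4$, $a_2\ge4$. He obtained existence, uniqueness, and causality for data in the Gevrey class $G^{(s)}$ on a compact manifold when $s<17/16$, and in Minkowski background when $s<7/6$. We find the exact range of $s$.

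\medskip
\noindent\textbf{Main Result.} \emph{(Theorems \ref{main}, \ref{sharp}, and \ref{mink}.) If $a_1=4$, existence, uniqueness, and causality hold for the VECF system in $G^{(s)}$ for $1<s\le2$. Existence and uniqueness do not both hold for any $s>2$, nor in $C^\infty$. If $a_1>4$, all three properties hold for every $s>1$ and in $C^\infty$. The same is true of \eqref{divT} in Minkowski background.}
\medskip

Gevrey results for the whole range \eqref{range} and for barotropic fluids are in \cite{BDN18,BDN19}. Like \cite{D}, they rest on Leray--Ohya theory, and \cite{BDN19} notes that the exponent can be improved by regrouping the factors of the characteristic determinant. The problem of passing to Sobolev spaces was raised in \cite{BDN18}. In Minkowski background it was solved by Bemfica, Disconzi, Rodriguez, and Shao \cite{BDRS}, in $H^r$ with $r>7/2$, for $a_1>4$. The barotropic version \cite{BDG} assumes the corresponding strict inequality. With gravity, Sobolev well-posedness of first-order viscous fluids is proved in \cite{BDN22} when the causality inequalities are strict. More recent work treats strong hyperbolicity with a charge current \cite{SA} and well-posedness on prescribed backgrounds \cite{P}.

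Thus the Sobolev theorems of \cite{BDRS,BDG,BDN22} leave out the case studied in \cite{D}. Our result shows that they must: at $a_1=4$ the problem raised in \cite{BDN18} has a negative answer in all Sobolev spaces of high order. The same restriction is needed in the Sobolev statement \cite[Theorem II]{BDN19}. For $a_1>4$ our contribution is smaller. It consists in including, with gravity, the luminal case $a_2=3a_1/(a_1-1)$.

The exponent $2$ is the one that the general theory of Bronshtein and Kajitani \cite{Br,Ka} attaches to a double characteristic. The characteristics of the VECF system have much higher multiplicity. Moreover, that theory does not say whether the lower-order terms of a given system permit a larger class. We address both points. First, we split the equations into two symmetric hyperbolic systems whose coupling loses one derivative in total. Second, we show that when $a_1=4$ the double characteristic along the flow lines carries, in plane symmetry, a mode governed to leading order by
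\[
\chi\,\partial_t^2b=Q\,\partial_xb .
\]
A nonzero heat flux therefore amplifies frequency $k$ at a rate proportional to $|k|^{1/2}$.

Several of our tools are borrowed. First derivatives of the fluid variables are used as unknowns in \cite{BDRS}, and approximation by analytic solutions is used in \cite{D}. Gevrey energies with a decreasing radius appear in \cite{LO}. The idea of proving nonlinear ill-posedness by showing that the existence of a solution forces extra regularity of its data comes from work on elliptic instabilities \cite{Me,LMX}.

\section{Statement of the results}

Let $\Si$ be a real-analytic three-manifold without boundary, not necessarily compact. The classes $G^{(s)}$ are defined in Appendix \ref{tools}, and $G^{(\infty)}$ means $C^\infty$.

\begin{definition}
An initial data set $\cI=(\Si,g_0,\kappa,\ep_0,\ep_1,v_0,v_1)$ comprises a Riemannian metric, a symmetric two-tensor, functions $\ep_0>0$ and $\ep_1$, and two vector fields on $\Si$. A solution takes these data on a hypersurface with future unit normal $n$ if the following hold there: $g_0$ is the induced metric, $\kappa(Y,Y')=g(\nabla_Yn,Y')$, $\ep=\ep_0$, $n\ep=\ep_1$, and $v_0,v_1$ are the tangential parts of $u,\nabla_nu$. The data determine $T$ along $\Si$, and we require the constraints
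\[
R_{g_0}-|\kappa|^2+(\tr\kappa)^2=2T(n,n)+2\Lambda,\qquad \dive\kappa-d\tr\kappa=T(n,\cdot).
\]
A development of $\cI$ is a solution of the VECF system that takes these data on a Cauchy hypersurface.
\end{definition}

In a development, every flow line of $u$ meets $\Si$ exactly once. The flow therefore identifies the space-time with an open subset of $\RR\times\Si$, with $\Si=\{t=0\}$ and $u=\partial_t$. We call this the \emph{comoving form} of the development. It leaves no diffeomorphism freedom. Put
\[
s_*=2\quad\text{if }a_1=4,\qquad\quad s_*=\infty\quad\text{if }a_1>4.
\]

\begin{theorem}\label{main}
Assume \eqref{range}, and let $\cI$ be an initial data set of class $G^{(s)}$, where $1<s\le s_*$. Then:

1) $\cI$ has a globally hyperbolic development of class $G^{(s)}$.

2) Any two developments of $\cI$ of class $G^{(s_*)}$, in comoving form, coincide near $\Si$.

3) Causality holds in the following sense. Let $M,M'$ be developments of class $G^{(s_*)}$, in comoving form, of data $\cI,\cI'$ on $\Si$. Let $p\in M$ lie to the future of $\Si$, and let $\cK=J^-(p)\cap\{t\ge0\}$, with the causal past taken in $M$. If $\cK\subset M'$ and $\cI=\cI'$ on $\cK\cap\Si$, then the two solutions coincide on $\cK$.
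\end{theorem}

To state the converse, take $\Si=\TT^3$. By a \emph{regular solution} we mean a solution on some slab $[0,\cT]\times\TT^3$, $\cT>0$, with $u=\partial_t$ and $g,\ep\in C^5$. Every $C^6$ development yields one. We call data or solutions \emph{plane symmetric} if they are invariant under translations in $(x^2,x^3)$ and under the rotation $(x^2,x^3)\mapsto(-x^3,x^2)$.

Fix a constant $\ep_0>\max(0,-\Lambda)$. In Section \ref{planedata} we construct plane symmetric initial data sets $\cI_{\be_0,f}$, for small $\be_0\in\RR$ and real $f\in C^\infty(\TT)$. Their components are affine functions of $f(x^1)$, with constant coefficients that depend continuously on $\be_0$. The set $\cI_{0,0}$ is the data of the spatially flat Friedmann radiation solution with density $\ep_0$.

\begin{theorem}\label{sharp}
Let $a_1=4$ and $a_2\ge4$. For each sufficiently small $\be_0\ne0$ there is $\delta>0$ such that the following hold when $\|f\|_{H^4}<\delta$.

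1) $\cI_{\be_0,f}$ has a plane symmetric regular solution if and only if $f\in G^{(2)}$.

2) If $f\notin G^{(2)}$, then either $\cI_{\be_0,f}$ has no regular solution, or uniqueness fails. More precisely, each regular solution differs, on every slab $[0,\cT']\times\TT^3$ with $\cT'>0$, from its pull-back by some symmetry of the data.
\end{theorem}

The function $\sum_{k\ge2}e^{-\sqrt k/\log k}\cos kx$ lies in $G^{(s)}$ for all $s>2$, but not in $G^{(2)}$. Taking $f$ to be a small multiple of it, we obtain data, as close to the Friedmann data as we wish, for which existence or uniqueness fails. This happens in every $G^{(s)}$ with $s>2$, in $C^\infty$, and in every Sobolev class contained in $C^6$. We do not decide which of the two alternatives in 2) occurs.

Finally, we turn to a fixed flat background.

\begin{theorem}\label{mink}
Assume \eqref{range}, and consider \eqref{divT} with $u^\al u_\al=-1$ for the Minkowski metric on $\RR\times\Si$, where $\Si=\RR^3$ or $\TT^3$.

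1) Data $(\ep_0,\ep_1,v_0,v_1)\in G^{(s)}$ with $\ep_0>0$ and $1<s\le s_*$ have a $G^{(s)}$ solution near $\{x^0=0\}$. Uniqueness and causality hold in $G^{(s_*)}$ as in Theorem \ref{main}. If $s<\infty$, $\inf\ep_0>0$, and the Gevrey bounds are uniform on $\Si$, the solution exists on a slab $[0,\cT]\times\Si$.

2) Let $a_1=4$ and $\Si=\TT^3$. Fix constants $\ep_0>0$ and $\bar a\neq0$, and take $\ep_1=0$, $v_0=0$, $v_1=(\bar a+f(x^1))\partial_1$. For smooth $f$ that is small in $H^4$, both conclusions of Theorem \ref{sharp} hold for $C^6$ solutions on slabs.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We first solve a gauge-fixed system near one point, and then pass to the geometric statement. The weighted norms used below are defined in Appendix \ref{weighted}.

\subsection{The equations of motion}\label{eom}

Work in coordinates with $t=x^0$, and put $\phi=\frac14\log\ep$. The unknown is $U=(g_{\al\be},\phi,u^i)$. It takes values in the convex set $\mathcal O\subset\RR^{14}$ on which $g_{00}<0$ and $(g_{ij})$ is positive definite. On $\mathcal O$, the normalization of $u$ determines $u^0>0$ as an analytic function of $U$. The Gram--Schmidt process applied to $u,\partial_1,\partial_2,\partial_3$ gives an orthonormal frame $e_0=u,e_1,e_2,e_3$, also analytic in $U$.

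\begin{notation}
We write $D=e_0$. The operators $\grad$, $\dive$, and $\curl$ act on functions and triples of functions by the Euclidean formulas, with $e_i$ in place of $\partial_i$. The symbol $\simeq$ means equality up to a polynomial of degree at most two in $\partial U$, with coefficients analytic on $\mathcal O$.
\end{notation}

The following quantities are linear in $\partial U$:
\begin{gather*}
\psi=D\phi,\qquad \bw=\grad\phi,\qquad \ba_i=g(\nabla_uu,e_i),\qquad S_{ij}=g(\nabla_{e_i}u,e_j),\\
\Theta=S_{ii},\qquad \bO_i=\varepsilon_{ijk}S_{jk},\qquad H_\al=g_{\al\la}g^{\mu\nu}\Gamma^\la_{\mu\nu},\qquad \theta=\Theta+H(u).
\end{gather*}
Here $H$ is regarded as a one-form in the given chart. Let $a_3=(a_1-4)/3$. In Appendix \ref{derivation} we check that, for arbitrary $U$,
\begin{equation}\label{ident}
\begin{gathered}
D\bw\simeq\grad\psi,\qquad \curl\bw\simeq0,\\
D\bO\simeq\curl\ba,\qquad D\Theta\simeq\dive\ba-\Ric(u,u),
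\end{gathered}
\end{equation}
and
\begin{equation}\label{divframe}
\begin{split}
-\eta^{-1}u^\be\nabla^\al T_{\al\be}&\simeq3a_1D\psi+\dive\big((a_1+a_2)\ba+a_2\bw\big)-a_1\Ric(u,u),\\
\eta^{-1}e_i^\be\nabla^\al T_{\al\be}&\simeq a_2D\ba_i+e_i\big((a_1+a_2)\psi+a_3\Theta\big)\\
&\qquad+(\curl\bO)_i-2\Ric(u,e_i).
\end{split}
\end{equation}

We use wave coordinates, and we add gauge terms to the fluid equations as well, chosen to cancel the Ricci terms. Define a one-form $J$ by
\[
J(u)=a_1\eta(\nabla_uH)(u),\qquad J(e_i)=-\eta\big[(a_3+1)(\nabla_{e_i}H)(u)+(\nabla_uH)(e_i)\big].
\]
Our \emph{reduced system} is
\begin{equation}\label{reduced}
R_{\al\be}-\tfrac12(\nabla_\al H_\be+\nabla_\be H_\al)=T_{\al\be}+\Lambda g_{\al\be},\qquad \nabla^\al T_{\al\be}=J_\be .
\end{equation}
It has the form $\mathfrak M^{\mu\nu}(U)\partial^2_{\mu\nu}U=B(U,\partial U)$ with $B\simeq0$. By Appendix \ref{chardet}, $\mathfrak M^{00}$ is invertible, and the polynomial
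\begin{equation}\label{poly}
\mathcal P(z)=(3a_1z+a_2)(a_2z+a_3)-(a_1+a_2)^2z
\end{equation}
has roots $0\le z_-<z_+\le1$, with $z_-=0$ exactly when $a_1=4$.

\begin{lemma}\label{structure}
There is a matrix $L(U)$ such that, for every smooth solution of \eqref{reduced}, the vector $X=L(U)\partial U$ satisfies
\begin{equation}\label{split}
u^\mu\partial_\mu U=\Phi(U)X,\qquad \cA^\mu(U)\partial_\mu X=F(U,\partial U).
\end{equation}
Here $L,\Phi,\cA^\mu$ are analytic, $F\simeq0$, the $\cA^\mu$ are symmetric, and $\cA^0$ is positive definite.
\end{lemma}

\begin{proof}
The first equation in \eqref{reduced} gives $\Ric(u,u)\simeq D(H(u))$ and $2\Ric(u,e_i)\simeq D(H(e_i))+e_i(H(u))$. By \eqref{ident}, \eqref{divframe}, and the choice of $J$,
\begin{gather*}
3a_1D\psi\simeq-\dive\big((a_1+a_2)\ba+a_2\bw\big),\qquad D\theta\simeq\dive\ba,\\
a_2D\ba\simeq-\grad\big((a_1+a_2)\psi+a_3\theta\big)-\curl\bO.
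\end{gather*}
Set $\be_\pm=(a_1+a_2)/(a_2+3a_1z_\pm)$, $\bb_\pm=\ba+\be_\pm\bw$, and
\[
P_\pm=\be_\pm\psi-\frac{(a_1+a_2)\psi+a_3\theta}{a_2}=-\frac{3a_1z_\pm\be_\pm\psi+a_3\theta}{a_2}.
\]
The relation $\mathcal P(z_\pm)=0$ says that $(a_1+a_2)z_\pm\be_\pm-a_3=a_2z_\pm$. Hence
\[
DP_\pm\simeq z_\pm\dive\bb_\pm,\quad D\bb_\pm\simeq\grad P_\pm-a_2^{-1}\curl\bO,\quad D\bO\simeq\curl\bb_\pm .
\]
Let $X_\pm=(z_\pm^{-1/2}P_\pm,\bb_\pm,a_2^{-1/2}\bO)$. If $z_-=0$, then $P_-=0$, and we take the first entry of $X_-$ to be zero. In all cases $DX_\pm+\mathcal B_\pm^ie_iX_\pm\simeq0$, with constant symmetric matrices $\mathcal B^i_\pm$. The eigenvalues of $\mathcal B^i_\pm\xi_i$ have modulus $0$, $z_\pm^{1/2}|\xi|$, or $a_2^{-1/2}|\xi|$.

The first equation in \eqref{reduced} also reads $g^{\mu\nu}\partial^2_{\mu\nu}g_{\al\be}\simeq0$. Thus
\[
D(Dg_{\al\be})\simeq\dive(\grad g_{\al\be}),\qquad D(\grad g_{\al\be})\simeq\grad(Dg_{\al\be}).
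\]
Take $X=(X_+,X_-,Dg_{\al\be},\grad g_{\al\be})$, so that the vorticity $\bO$ is listed twice. We obtain the second equation in \eqref{split} with $\cA^\mu=u^\mu I+\mathcal B^ie_i^\mu$, where the $\mathcal B^i$ are symmetric and $|\mathcal B^i\xi_i|\le|\xi|$. Since $dt$ is time-like, $(u^0)^2>\sum_i(e_i^0)^2$, and so $\cA^0>0$.

Finally, $\be_+\ne\be_-$ and $P_+-P_-=(\be_+-\be_-)\psi$. Therefore $X$ determines $\partial g$, $\psi$, $\ba$, and $\bw$ linearly. The first equation in \eqref{split} now follows from $D\phi=\psi$ and $Du^i=\ba_je_j^i-\Gamma^i_{\mu\nu}u^\mu u^\nu$.
\end{proof}

The source $F$ contains the shear, which is not among the components of $X$. When $a_1>4$ it can be recovered from $X$ by the next lemma.

\begin{lemma}\label{elliptic}
Let $a_1>4$ and $\bar U\in\mathcal O$. For $V_0,V\in\mathbb C^{14}$ and $k\in\RR^3$,
\[
|V_0|+|k||V|\le C\,\big|L(\bar U)(dt\otimes V_0+k_jdx^j\otimes V)\big|.
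\]
\end{lemma}

\begin{proof}
We may take $V_0,V$ real and $|k|=1$. By compactness, it suffices to show that if $\partial U$ has the displayed form and $X=0$, then $\partial U=0$.

From $X=0$ and $a_3\ne0$ we get that $\partial g$, $\partial\phi$, $\ba$, $\bO$, and $\theta$ vanish. Thus $H=0$, and $S$ is symmetric and traceless. The linear map $\nabla u=\partial u$ annihilates the plane $\{dt=k_jdx^j=0\}$. It also annihilates $u$, which is not in that plane. So $S$ has rank at most one, and hence $S=0$.
\end{proof}

\subsection{Initial data}\label{data}

Fix a point of $\Si$ and a chart centered at it. On $\{t=0\}$ prescribe
\[
g_{00}=-1,\quad g_{0i}=0,\quad g_{ij}=(g_0)_{ij},\quad \partial_tg_{ij}=2\kappa_{ij},
\]
and determine $\partial_tg_{0\al}$ from $H=0$. Prescribe also $\ep=\ep_0$, $\partial_t\ep=\ep_1$, $u^i=v_0^i$, and $\partial_tu^i=v_1^i-\Gamma^i_{0\mu}u^\mu$. This gives $G^{(s)}$ Cauchy data $(U_0,U_1)$ for \eqref{reduced} near the origin. Let $\bar U=U_0(0)$.

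We localize by scaling. For $0<\varrho\le1$, the function $U(\varrho t,\varrho x)$ satisfies \eqref{reduced} and \eqref{split} with $B$ and $F$ replaced by $\varrho^2B(U,\partial U/\varrho)$ and $\varrho^2F(U,\partial U/\varrho)$. We call this the rescaled system. Its coefficients are holomorphic and bounded near $(\bar U,0)$, uniformly in $\varrho$.

Choose $\zeta\in G^{(s)}$ supported in $\{|x|<1\}$ and equal to $1$ near $0$. On $\TT^3$ put
\[
\mathring U_0=\bar U+\zeta(x)\big(U_0(\varrho x)-\bar U\big),\qquad \mathring U_1=\varrho\,\zeta(x)U_1(\varrho x).
\]

\begin{lemma}\label{small}
Given $\delta>0$, there are $\varrho,\tau_0\in(0,1]$ and a weight $\om$ such that
\begin{equation}\label{smalldata}
\|\mathring U_0-\bar U\|_4+\|\mathring U_1\|_3\le\delta\qquad\text{for }\tau=\tau_0 .
\end{equation}
The weight satisfies $\om(r)\le1+r$, and $\om(r)/r\to0$ and $\om(r)/\log r\to\infty$ as $r\to\infty$. If $s<\infty$, it is $\om(r)=(1+r)^{1/s}$.
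\end{lemma}

\begin{proof}
For $\tau=0$ the left side is $O(\varrho)$. Fix $\varrho$ so that it is at most $\delta/2$. By dominated convergence, it remains to make the norms finite for some $\tau>0$.

For $s<\infty$ this is the Fourier characterization of $G^{(s)}$. For $s=\infty$ take $\om(r)=1+\sum_{j\ge1}\log(1+r/R_j)$. Since the data are smooth, we can choose $R_j\ge2^j$ successively so that including the $j$th term increases the norms at $\tau=1$ by at most $2^{-j}$.
\end{proof}

\subsection{Solving the reduced system}

\begin{proposition}\label{existence}
There is $\delta>0$, independent of $\varrho$, $\om$, and $\tau_0$, such that the data of Lemma \ref{small} give a $G^{(s)}$ solution of the rescaled system on some $[-\cT,\cT]\times\TT^3$.
\end{proposition}

\begin{proof}
We treat $t\ge0$. Reversing $t$ and changing the sign of both equations preserves the form of \eqref{split}, so $t\le0$ is handled in the same way.

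Truncate the Fourier series of the data to $|k|\le n$. The Cauchy--Kovalevskaya theorem gives an analytic solution $U=U^n$ on a maximal interval $[0,t_n)$. We estimate it using
\[
\om_{n,N}(r)=\om(r)+\min(r,N)/n,\qquad \tau(t)=\tau_0-Kt,
\]
where $N\ge1$ and $K$ is chosen below. All norms of $U$ are finite, because $\om_{n,N}(r)=o(r)$. At $t=0$ we have \eqref{smalldata} with $e\delta$ in place of $\delta$.

Let $m=7/2$ if $a_1=4$, and $m=3$ if $a_1>4$. With the energies that Lemma \ref{energy} attaches to the two equations in \eqref{split}, set
\[
\cE=\cE_m(U-\bar U)+\cE_3(X),\qquad \cD=[U-\bar U]_m^2+[X]_3^2 .
\]
Suppose that $\cE\le\rho_0^2$, with $\rho_0$ small. The constants below are independent of $n,N,\varrho,\om,\tau_0$, and $K$.

The first equation in \eqref{split} expresses $\partial_tU$ through $Y=(U-\bar U,\partial_xU,X)$, and $\|Y\|_2\le C\rho_0$. By Lemma \ref{products}, the hypotheses of Lemma \ref{energy} hold with a fixed $M$, and the coefficient norms appearing there are bounded. It remains to estimate the sources $f_1=(u^0)^{-1}\Phi X$ and $f_2=(\cA^0)^{-1}F$.

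If $a_1=4$, then $s\le2$, so $\om_{n,N}(r)\ge(1+r)^{1/2}$. By \eqref{half} and Lemma \ref{products},
\begin{equation}\label{sources}
\begin{split}
\{f_1\}_{7/2}&\le[f_1]_3\le C\cD^{1/2},\\
\{f_2\}_3&\le[f_2]_{5/2}\le C(1+[Y]_{5/2})\le C(1+\cD^{1/2}).
\end{split}
\end{equation}
If $a_1>4$, apply Lemma \ref{elliptic} to each Fourier coefficient to get
\[
\|\partial U\|_3\le C\|L(\bar U)\partial U\|_3\le C\|X\|_3+C\rho_0\|\partial U\|_3 .
\]
For small $\rho_0$ this gives $\|\partial U\|_3\le C\rho_0$, and so $\{f_1\}_3+\{f_2\}_3\le C$.

In both cases Lemma \ref{energy} yields
\[
\cE'\le(C-K/M)\cD+C(1+K)\cE+C .
\]
Fix $K\ge CM$. Then $\cE'\le C_1$ for a constant $C_1$. Choose $\delta$ so that $\cE(0)\le\rho_0^2/2$, and let $\cT=\min\big(\tau_0/(2K),\rho_0^2/(4C_1)\big)$. By continuity, $\cE\le\rho_0^2$ for $t<\min(t_n,\cT)$.

Let $N\to\infty$. For these $t$, the pair $(U,\partial_tU)$ extends holomorphically to $|\operatorname{Im}x|<\tau_0/(2n)$, with values within $C\rho_0$ of $(\bar U,0)$. The Cauchy--Kovalevskaya theorem can thus be restarted with a time step independent of $t$. Hence $t_n>\cT$.

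On $[0,\cT]$, the norms $\|U^n-\bar U\|_2+\|\partial_tU^n\|_2$ with weight $\om$ and $\tau=\tau_0/2$ are bounded uniformly in $n$. So are all spatial derivatives and, by the equation, all space-time derivatives. A subsequence converges to a smooth solution with the required data and the same bounds. For $s<\infty$, Lemma \ref{joint} applied to $(U,\partial U)$ shows that it is of class $G^{(s)}$.
\end{proof}

Undoing the scaling, we have a $G^{(s)}$ solution of \eqref{reduced} near the origin with data $(U_0,U_1)$.

\begin{lemma}\label{gauge}
This solution satisfies the VECF system near the origin.
\end{lemma}

\begin{proof}
The first equation in \eqref{reduced} is equivalent to
\[
R_{\al\be}-\tfrac12Rg_{\al\be}+\Lambda g_{\al\be}-T_{\al\be}=\tfrac12(\nabla_\al H_\be+\nabla_\be H_\al-g_{\al\be}\nabla^\mu H_\mu).
\]
On $\{t=0\}$ we have $H=0$, and the constraints say that the left side vanishes when contracted with $n^\al$. It follows that $\partial_tH=0$ there. Taking the divergence gives
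\[
\nabla^\al\nabla_\al H_\be+R_\be{}^\al H_\al+2J_\be=0.
\]
Since $J$ is linear in $\nabla H$, this is a homogeneous linear wave system. So $H=0$ near the origin.
\end{proof}

\subsection{Local uniqueness}

\begin{lemma}\label{unique}
Two $G^{(s_*)}$ solutions of \eqref{reduced} with the same Cauchy data on $\{t=0\}$ near the origin coincide near the origin.
\end{lemma}

\begin{proof}
Subtracting the equations \eqref{split}, we find that the differences $\dot U,\dot X$ satisfy a linear system with $G^{(s_*)}$ coefficients,
\begin{equation}\label{diff}
u^\mu\partial_\mu\dot U=C_1\dot U+C_2\dot X,\qquad \cA^\mu\partial_\mu\dot X=C_3\dot U+C_4^\mu\partial_\mu\dot U .
\end{equation}
They vanish to infinite order on the non-characteristic surface $\{t=0\}$. We treat the side $t\ge0$, the other being analogous. Redefine $\dot U,\dot X$ to be zero for $t<0$. They remain $G^{(s_*)}$ solutions of \eqref{diff}.

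Make Holmgren's change of variable $t'=t+|x|^2$. For $0\le t'\le\cT$, the functions $\dot U,\dot X$ are supported in $\{|x|^2\le\cT\}$, and they vanish at $t'=0$. Using a fixed $G^{(s_*)}$ cutoff in $x$ with small support, interpolate each coefficient with its value at the origin. This preserves symmetry and the positivity of the coefficients of $\partial_{t'}$. For small $\cT$ we obtain a system of the form \eqref{diff} on $[0,\cT]\times\TT^3$, with zero data. Eliminate $\partial_{t'}\dot U$ from the second equation by means of the first.

Suppose $a_1=4$. Take $\om(r)=(1+r)^{1/2}$ and $\tau=\tau_0-Kt'$. Choose $\tau_0$ so small that the coefficients, the unknowns, and their first derivatives are bounded in $\|\cdot\|_5$. Let $\cE=\cE_{7/2}(\dot U)+\cE_3(\dot X)$ and $\cD=[\dot U]_{7/2}^2+[\dot X]_3^2$. As in \eqref{sources}, and because the system is linear, both sources are bounded by $C\cD^{1/2}$. For large $K$, Lemma \ref{energy} gives $\cE'\le C(1+K)\cE$. Thus $\cE=0$ for small $t'$.

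Suppose $a_1>4$. On the support of the differences, $L(\bar U)\partial\dot U=\dot X+O(|\dot U|)+o(1)|\partial\dot U|$ as $\cT\to0$. This remains true in the new coordinates, whose Jacobian at the origin is the identity. For small $\cT$, Lemma \ref{elliptic} and Plancherel's theorem give
\[
\|\partial\dot U\|_{L^2}\le C\big(\|\dot X\|_{L^2}+\|\dot U\|_{L^2}\big)
\]
on each slice. The $L^2$ energy estimate for \eqref{diff} now gives $\dot U=0$.
\end{proof}

\begin{lemma}\label{geom}
Let $(g,\ep,u)$ and $(g',\ep',u)$ be $G^{(s_*)}$ solutions of the VECF system near a point $q$, with the same vector field $u$. If they induce the same data on an analytic space-like hypersurface $\mathcal S$ through $q$, then they coincide near $q$.
\end{lemma}

\begin{proof}
Extend coordinates $x^i$ on $\mathcal S$ to coordinates satisfying $\Box_gx^\al=0$, with $x^0=0$, $nx^0=1$, and $nx^i=0$ on $\mathcal S$. Do the same for $g'$. Both charts are of class $G^{(s_*)}$, by Appendix \ref{gevrey}.

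In its own chart each solution has $H=0$, and therefore solves \eqref{reduced} with the Cauchy data of Section \ref{data}. By Lemma \ref{unique}, the transition map carries one solution to the other near $q$. This map fixes $\mathcal S$ pointwise and commutes with the flow of $u$. So it is the identity.
\end{proof}

\subsection{Existence and causality in $\RR\times\Si$}\label{gluing}

Part 2) of the theorem follows from Lemma \ref{geom} with $\mathcal S=\Si$.

For part 1), put the local solutions of Lemma \ref{gauge} in comoving form. They remain of class $G^{(s)}$. Choose a locally finite cover of $\Si$ by relatively compact open sets $O_i$, such that the $i$th solution is defined near $\{0\}\times\overline{O_i}$. By Lemma \ref{geom}, the $i$th and $j$th solutions agree near $\{0\}\times(\overline{O_i}\cap\overline{O_j})$.

Each $\overline{O_i}$ meets finitely many others. For small $\cT_i>0$, the solutions therefore define a single solution on $\bigcup_i(-\cT_i,\cT_i)\times O_i$, with $dt$ time-like. There $\Si$ is space-like and acausal. Its domain of dependence is open and globally hyperbolic \cite[Chapter 14]{ON}, and is the required development.

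For part 3), we use the following facts about globally hyperbolic space-times \cite[Chapter 14]{ON}. The set $\cK$ is compact. The Lorentzian distance $d$ of $M$ is finite and continuous, and is realized by geodesics.

Let $\mathcal Z\subset M\cap M'$ be the support of the difference of the two solutions. Suppose that $\mathcal Z\cap\cK$ meets the chronological past $I^-(p)$. Then $d(\cdot,p)$ attains a positive maximum over $\mathcal Z\cap\cK$ at some $q\in I^-(p)$. The data agree on the open subset $I^-(p)\cap\Si$ of $\Si$, so $q\notin\Si$ by Lemma \ref{geom}. Hence $q$ is interior to $\cK$.

Take $q'\neq q$ on a maximizing geodesic from $q$ to $p$, inside a convex normal neighborhood of $q$. For $x$ near $q$, let $d_0(x)$ be the length of the geodesic from $x$ to $q'$ in that neighborhood. Then $d_0$ is smooth and has time-like gradient. Moreover $d(x,p)\ge d_0(x)+d(q',p)$, with equality at $q$. By maximality, the solutions agree near $q$ wherever $d_0>d_0(q)$.

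In a chart, let $d_1$ be the first-order Taylor polynomial of $d_0$ at $q$ minus $C|x-q|^2$, with $C$ so large that $d_1\le d_0$ near $q$. The solutions agree where $d_1>d_1(q)$. They therefore induce the same data on the analytic hypersurface $\{d_1=d_1(q)\}$, which is space-like near $q$. Lemma \ref{geom} gives $q\notin\mathcal Z$, a contradiction.

Thus the solutions agree on $I^-(p)\cap\{t\ge0\}$, and by continuity on its closure $\cK$. This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{sharp}}

In this section $a_1=4$, and $x$ stands for $x^1$.

\subsection{The equations of motion in plane symmetry}\label{planeeq}

For a plane symmetric regular solution, $g$ is the sum of a Lorentzian metric in $(t,x)$ and $\mathcal R^2\big((dx^2)^2+(dx^3)^2\big)$, where $\mathcal R=\mathcal R(t,x)>0$. Let $D=u=\partial_t$. Let $E=\al\partial_x+\be\partial_t$, with $\al>0$, be the unit vector orthogonal to $u$. Define scalars by
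\begin{gather*}
\nabla_uu=aE,\quad \nabla_Eu=\vartheta E,\quad \psi=D\phi,\quad w=E\phi,\\
h=D\log\mathcal R,\quad \ell=E\log\mathcal R.
\end{gather*}
The nine functions $\phi,h,\ell,\al,\be,\psi,w,a,\vartheta$ are of class $C^4$. From here on, $\simeq$ means equality up to an analytic function of them.

The components $\rho=T(u,u)$, $P=T(E,E)$, and $Q=-T(u,E)$ are
\begin{equation}\label{rhoPQ}
\rho=\ep+\chi(3\psi+\vartheta+2h),\quad P=\tfrac13\ep+\chi(\psi+h),\quad Q=\la(a+w).
\end{equation}
Here $\vartheta$ has dropped out of $P=\frac13\rho-\frac43\eta(\vartheta-h)$ because $\chi=4\eta$. In Appendix \ref{derivation} we obtain
\begin{gather}
D\al=-\vartheta\al,\quad D\be=a-\vartheta\be,\quad E\psi=Dw-a\psi+\vartheta w,\label{kin}\\
Dh\simeq0,\quad D\ell\simeq0,\quad Eh=(\vartheta-h)\ell+\tfrac12Q,\quad D\vartheta\simeq Ea,\label{grav}\\
D\rho+EQ\simeq0,\label{en}\\
DQ+EP+(\rho+P)a+(3P-\rho)\ell+2Q(\vartheta+h)=0.\label{mom}
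\end{gather}
Let $\sigma=1+4/a_2$, and let $c>0$ satisfy $c^2=(\sigma+1)/3=a_2(\sigma^2-1)/12$. Put
\[
b=a+\sigma w,\qquad y=\frac{\sigma a+w}{\sigma^2-1},\qquad r_\pm=\psi\pm cy,\qquad Z=\vartheta+\frac{\sigma}{c^2}\psi .
\]
Write $V=(\phi,h,\ell,\al,\be,r_+,r_-)$ and $W=(V,b,Z)$. The passage to $W$ is an invertible linear change of the nine unknowns.

\begin{lemma}\label{normalform}
Where $|\be|<1$, we have
\begin{equation}\label{planesys}
\begin{gathered}
\partial_tV+A(V)\partial_xV=F_1(W),\\
\partial_tb=F_2(W),\qquad \partial_tZ=-\frac{\al}{\sigma^2-1}\partial_xb+F_3(W).
\end{gathered}
\end{equation}
The functions $A,F_1,F_2,F_3$ are analytic, $A$ is real and diagonal, and
\begin{equation}\label{levi}
\partial F_2/\partial Z=-(\sigma+1)Q/\la .
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{rhoPQ} in \eqref{mom}, and eliminate $E\psi$ and $Eh$ using \eqref{kin} and \eqref{grav}. The remaining derivatives are $\la D(a+w)+\chi Dw=\la Db$. The terms containing $\vartheta$ are $\chi(w+\ell)\vartheta$ from $EP$, $\chi(a-\ell)\vartheta$ from the terms with $\rho$, and $2Q\vartheta$. Their sum is $(\sigma+1)Q\vartheta$. Since $\partial/\partial Z=\partial/\partial\vartheta$ at fixed $(V,b)$, we get the equation for $b$ and \eqref{levi}.

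From $Db\simeq0$ and $Dw\simeq E\psi$ we get $Da\simeq-\sigma E\psi$, and so $Dy\simeq-E\psi$. By \eqref{grav} and \eqref{en}, $12D\psi+4Ea+a_2E(a+w)\simeq0$, which is $D\psi\simeq-c^2Ey$. Thus $(D\pm cE)r_\pm\simeq0$, and we divide this by $1\pm c\be>0$. The other components of $V$ have $D$-derivative $\simeq0$.

Finally, $a=\sigma y-b/(\sigma^2-1)$. Hence $DZ\simeq Ea-\sigma Ey=-Eb/(\sigma^2-1)$, and $Eb\simeq\al\partial_xb$.
\end{proof}

\subsection{Initial data}\label{planedata}

Let $h_0>0$ satisfy $3h_0^2=\ep_0+\Lambda$, and let $\Gamma=(1-\be_0^2)^{-1/2}$. Put $\vartheta=h_0+f(x)$. For functions $\psi(x)$ and $a(x)$ to be determined, take $g_0$ Euclidean and
\begin{gather*}
\kappa=\operatorname{diag}\big(\Gamma(\vartheta-\be_0a),\,h_0/\Gamma,\,h_0/\Gamma\big),\qquad \ep_1=4\ep_0\psi/\Gamma,\\
v_0=\Gamma\be_0\,\partial_x,\qquad v_1=\Gamma^2(a-\be_0\vartheta)\,\partial_x .
\end{gather*}
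A plane symmetric solution with these data has, at $t=0$,
\[
n=\Gamma(u-\be_0E),\qquad \partial_x=\Gamma(E-\be_0u),\qquad \nabla_{\partial_x}u=\kappa_{11}E .
\]
It follows that its initial values of $\psi,a,\vartheta$ are the functions just named, and that
\[
\al=1/\Gamma,\quad \be=\be_0,\quad h=h_0,\quad \ell=\be_0h_0,\quad w=\be_0\psi .
\]

Since $\dive\kappa-d\tr\kappa=0$, the momentum constraint is $T(n,\partial_x)=0$. When it holds, $T(n,n)=\rho+\be_0Q$. The constraints are therefore
\begin{equation}\label{constraints}
\begin{split}
(1+\be_0^2)Q+\be_0(\rho+P)&=0,\\
2h_0(\vartheta-\be_0a)+(1-\be_0^2)h_0^2&=\rho+\be_0Q+\Lambda .
\end{split}
\end{equation}
By \eqref{rhoPQ}, these are affine equations in $(\psi,a,f)$ with constant coefficients. At $\be_0=0$ they read
\[
\la a=0,\qquad 3\chi(\psi+h_0)=(2h_0-\chi)f .
\]
For small $\be_0$ they thus determine $\psi$ and $a$ as affine functions of $f$. This defines $\cI_{\be_0,f}$. For $\be_0=0$ and $f=0$ we get the Friedmann data $\kappa=h_0g_0$, $\ep_1=-4h_0\ep_0$, $v_0=v_1=0$.

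Denote by a bar the value of a quantity at $f=0$, and by $\sharp$ its coefficient of $f$. Then
\begin{equation}\label{affine}
W(0,x)=\bar W+f(x)W^\sharp,
\end{equation}
with constant real vectors $\bar W$ and $W^\sharp$. The first equation in \eqref{constraints} gives
\[
\bar Q=-\tfrac43\ep_0\be_0+O(\be_0^2),\qquad Q^\sharp=-\be_0\chi(4\psi^\sharp+1)+O(\be_0^3).
\]
Also $\la b=Q+\chi\be_0\psi$ and $\chi(3\psi^\sharp+1)=2h_0+O(\be_0)$. So $\la b^\sharp=-2h_0\be_0+O(\be_0^2)$. For small $\be_0\neq0$ we conclude that
\begin{equation}\label{nondeg}
\bar Q\neq0,\qquad b^\sharp\neq0 .
\end{equation}

\subsection{Regularity of the data}

\begin{proposition}\label{forced}
Assume \eqref{nondeg}. There is $\delta>0$ with the following property. If $\|f\|_{H^4}<\delta$ and \eqref{planesys} has a $C^4$ solution on some $[0,\cT]\times\TT$ with data \eqref{affine}, then $f\in G^{(2)}$.
\end{proposition}

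\begin{proof}
We estimate the growing mode backward from $t=\cT$, where our weight is trivial, and the other components forward from $t=0$.

Subtract $\bar W$ from the unknowns and keep their names. By choosing first $\delta$ and then $\cT$, we can make
\[
\delta_1=\cT^{1/2}+\sup_{t\le\cT}\|W(t)\|_{H^4}
\]
as small as we wish. The constants below do not depend on the solution, on $\cT$, or on the parameter $N$ introduced shortly. Write
\begin{equation}\label{model}
\partial_tb=\mu_1Z+f_2,\qquad \partial_tZ=\mu_2\partial_xb+f_3,
\end{equation}
where $\mu_1=-(\sigma+1)\bar Q/\la(\ep_0)$ and $\mu_2=-\bar\al/(\sigma^2-1)$ are nonzero constants. By \eqref{levi}, $f_2$ is an affine function of $(V,b)$ plus an analytic function vanishing to second order at $W=0$. The term $f_3$ is $F_3$ plus a constant multiple of $(\al-\bar\al)\partial_xb$.

For $k\neq0$ let $\gamma_k$ be the square root of $i\mu_1\mu_2k$ with positive real part. With $K=|\mu_1\mu_2|^{1/2}/4$, we have
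\begin{equation}\label{gamma}
2K\jb k^{1/2}\le\operatorname{Re}\gamma_k=|\operatorname{Im}\gamma_k|\le C\jb k^{1/2}.
\end{equation}
For real $N\ge1$ we use the bounded weight $\om(r)=\min(1+r,N)^{1/2}$, with $\tau(t)=K(\cT-t)\le1$. Let $\|\cdot\|_{L^2,m}$ denote the $L^2(0,\cT)$ norm of $\|\cdot\|_m$. Set
\begin{gather*}
\cN_1=\sup_t\big(\|b\|_{13/4}+\|Z\|_{11/4}\big)+\|b\|_{L^2,7/2}+\|Z\|_{L^2,3},\\
\cN=\cN_1+\sup_t\|V\|_3 .
\end{gather*}
The quantity $\cN$ is finite and continuous in $N$, and $\cN\le C\delta_1$ for $N=1$. We claim that, for some $\rho_0>0$ and $C_*$,
\begin{equation}\label{boot}
\cN\le\rho_0\quad\Longrightarrow\quad \cN\le C_*(\delta_1+\cN^2).
\end{equation}

Assume $\cN\le\rho_0$, with $\rho_0$ small. Lemma \ref{products} gives
\[
\|f_2\|_3\le C+C\|W\|_2\|W\|_3,\qquad \|f_3\|_{5/2}\le C+C\|V\|_3\|b\|_{7/2}.
\]
Therefore
\begin{equation}\label{f23}
\|f_2\|_{L^2,3}+\|f_3\|_{L^2,5/2}\le C(\delta_1+\cN^2).
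\end{equation}
For $k\ne0$ put
\[
\zeta_k^\pm=e^{\tau\om(k)}\big(\gamma_k\hat b(k)\pm\mu_1\hat Z(k)\big),\qquad q_k^\pm=e^{\tau\om(k)}\big(\gamma_k\hat f_2(k)\pm\mu_1\hat f_3(k)\big).
\]
By \eqref{model}, $\partial_t\zeta_k^\pm=(\pm\gamma_k-K\om(k))\zeta_k^\pm+q_k^\pm$. Using \eqref{gamma} and $\om(k)\le\jb k^{1/2}$, we get
\begin{equation}\label{modes}
\pm\partial_t|\zeta_k^\pm|^2\ge K\jb k^{1/2}|\zeta_k^\pm|^2-K^{-1}\jb k^{-1/2}|q_k^\pm|^2 .
\end{equation}
At $t=0$ we have $\zeta_k^\pm=e^{\tau\om(k)}(\gamma_kb^\sharp\pm\mu_1Z^\sharp)\hat f(k)$. Since $\mu_1Z^\sharp$ is real,
\[
|\gamma_kb^\sharp+\mu_1Z^\sharp|\ge|b^\sharp||\operatorname{Im}\gamma_k|\ge2K|b^\sharp|\jb k^{1/2}.
\]
Hence $|\zeta_k^-(0)|\le C|\zeta_k^+(0)|$. Integrate \eqref{modes} backward from $\cT$ for $\zeta^+$, and then forward from $0$ for $\zeta^-$. For either sign this gives
\[
\sup_t|\zeta_k^\pm|^2+\jb k^{1/2}\!\int_0^\cT\!|\zeta_k^\pm|^2dt\le C|\zeta_k^+(\cT)|^2+C\jb k^{-1/2}\!\int_0^\cT\!\big(|q_k^+|^2+|q_k^-|^2\big)dt.
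\]
Multiply by $\jb k^{11/2}$ and sum over $k\neq0$. Because $\tau(\cT)=0$, the terms at $t=\cT$ contribute at most $C\delta_1^2$. The modes with $k=0$ contribute at most $C\delta_1$ to $\cN_1$. With \eqref{f23} we obtain $\cN_1\le C(\delta_1+\cN^2)$.

Next apply Lemma \ref{energy} to the equation for $V$, with $\cA^0=I$:
\[
\tfrac d{dt}\|V\|_3^2\le(C\rho_0-K/M)[V]_3^2+C\|V\|_3^2+C\|F_1\|_3[V]_3 .
\]
For small $\rho_0$ the right side is at most $C\|V\|_3^2+C\|F_1\|_3^2$. By Lemma \ref{products}, $\|F_1\|_3\le C(1+\|Z\|_3)$. By \eqref{affine}, $V(0)=b(0)V^\sharp/b^\sharp$. Gronwall's inequality gives $\sup_t\|V\|_3\le C(\delta_1+\cN_1)$, and \eqref{boot} follows.

Decrease $\rho_0$ so that $C_*\rho_0\le\frac12$. Take $\delta_1$ so small that $2C_*\delta_1<\rho_0$ and that $\cN<\rho_0$ for $N=1$. By \eqref{boot} and continuity, $\cN\le\rho_0$ for all $N$. Evaluating at $t=0$ and letting $N\to\infty$, we find
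\[
|b^\sharp|^2\sum_ke^{2K\cT\jb k^{1/2}}|\hat f(k)|^2\le\rho_0^2 .
\]
Thus $f\in G^{(2)}$.
\end{proof}

\subsection{End of the proof}\label{endsharp}

Lemma \ref{normalform} and Proposition \ref{forced} prove the ``only if'' statement in 1).

Now consider two symmetries of the data: the rotation, and one translation that generates a dense subgroup of the translations in $(x^2,x^3)$. Each pulls a regular solution back to a regular solution with the same data. If both pull-backs agree with the solution on some slab, then by continuity the solution is plane symmetric on that slab.

For $f\notin G^{(2)}$ this is impossible, which proves 2). For $f\in G^{(2)}$, Theorem \ref{main} gives a $G^{(2)}$ solution, and shows that it agrees with both pull-backs on a slab. This proves the ``if'' statement in 1). \qed

\section{Proof of Theorem \ref{mink}}

For part 1), repeat Section \ref{proofmain} with the metric removed from $U$ and $X$. In inertial coordinates $H$, $J$, and $\Ric$ vanish, and Proposition \ref{existence} gives local solutions.

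The proof of Lemma \ref{unique} applies to any analytic space-like hypersurface. Indeed, after a Poincar\'e transformation the hypersurface is $\{t=\varphi(x)\}$ with $\varphi=O(|x|^2)$, and we use $t'=t-\varphi(x)+|x|^2$. This replaces Lemma \ref{geom}, and Section \ref{gluing} then applies in inertial coordinates.

If the Gevrey bounds are uniform and $\inf\ep_0>0$, then $\bar U$ ranges over a compact set, and $\varrho,\tau_0,\cT$ can be chosen independently of the base point. The local solutions are then defined on double cones of a fixed size. By causality they agree on overlaps, so they cover a slab.

For part 2), a plane symmetric $C^6$ solution has $u^2=u^3=0$. In comoving form it has $\mathcal R=1$, so $h=\ell=0$. Section \ref{planeeq} applies with the equations for $h$ and $\ell$ omitted and $\Ric=0$. In particular \eqref{planesys} and \eqref{levi} hold. At $t=0$,
\[
\al=1,\qquad \be=\psi=w=\vartheta=0,\qquad a=\bar a+f.
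\]
So \eqref{affine} holds with $\bar Q=\la\bar a\ne0$ and $b^\sharp=1$. Proposition \ref{forced} and Section \ref{endsharp} complete the proof. \qed

\appendix

\section{Tools for Gevrey estimates}\label{tools}

\subsection{Gevrey spaces}\label{gevrey}

For $1<s<\infty$, a smooth function is of class $G^{(s)}$ if on each compact subset of a chart $|\partial^\gamma f|\le C^{1+|\gamma|}(|\gamma|!)^s$ for all $\gamma$. On a torus, this is equivalent to $e^{\tau|k|^{1/s}}\hat f(k)\in\ell^2$ for some $\tau>0$. We use the following classical facts, which also hold for $s=\infty$.
\begin{itemize}
\item $G^{(s)}$ contains cutoff functions. It is stable under products, differentiation, composition, local inversion, and taking flows of vector fields \cite{Ko1,Ko2}.
\item The linear wave equation of a $G^{(s)}$ Lorentzian metric, with $G^{(s)}$ Cauchy data on an analytic space-like hypersurface, has a local $G^{(s)}$ solution \cite{Ko3}.
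\end{itemize}

\begin{lemma}\label{joint}
Let $Y$ be a smooth solution on $[-\cT,\cT]\times\TT^3$ of $\partial_tY=A^j(Y)\partial_jY+F(Y)$, with $A^j$ and $F$ analytic. If $|\partial_x^\gamma Y|\le C^{1+|\gamma|}(|\gamma|!)^s$ for all $\gamma$, then $Y$ is of class $G^{(s)}$ in $(t,x)$.
\end{lemma}

\begin{proof}
By induction, a space-time derivative of $Y$ of order $n\ge1$ is a universal polynomial, with nonnegative coefficients, in the derivatives of $A^j$ and $F$ and in spatial derivatives $\partial_x^{\gamma_i}Y$. In each monomial $\sum|\gamma_i|\le n$, so $\prod(|\gamma_i|!)^{s-1}\le(n!)^{s-1}$.

The derivative is therefore at most $(n!)^{s-1}$ times the same polynomial evaluated on majorants of $A^j,F$ and on the numbers $C^{1+|\gamma_i|}|\gamma_i|!$. That value is a derivative of order $n$, at the origin, of the solution of a fixed analytic Cauchy problem. By the Cauchy--Kovalevskaya theorem it is at most $C_1^{1+n}n!$.
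\end{proof}

\subsection{Weighted estimates}\label{weighted}

A \emph{weight} is a concave nondecreasing function $\om$ on $[0,\infty)$ with $1\le\om(r)\le2(1+r)$. For $k\in\mathbb Z^d$, $d\le3$, write $\om(k)=\om(|k|)$ and $\jb k=1+|k|$. Concavity and monotonicity give $\om(k+l)\le\om(k)+\om(l)$.

For $0\le\tau\le1$, let $\cM$ and $\mathsf S$ be the Fourier multipliers on $\TT^d$ with symbols $\cM(k)=e^{\tau\om(k)}\jb k^m$ and $\om(k)^{1/2}$. With the normalized measure on $\TT^d$, define
\[
\|f\|_m=\|\cM f\|_{L^2},\qquad [f]_m=\|\mathsf S\cM f\|_{L^2},\qquad \{f\}_m=\|\mathsf S^{-1}\cM f\|_{L^2}.
\]
Then $\{f\}_m\le\|f\|_m\le[f]_m$, and
\begin{equation}\label{half}
\{f\}_{m+1/2}\le[f]_m\qquad\text{if }\om(r)\ge(1+r)^{1/2}.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{wiener}
\sum_ke^{\tau\om(k)}|\hat f(k)|\le C\|f\|_2 .
\end{equation}
All constants in this subsection are independent of $\om$ and $\tau$.

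\begin{lemma}\label{products}
Let $m\ge2$, and let $|\cdot|_m$ denote either $\|\cdot\|_m$ or $[\cdot]_m$. Then
\[
|fv|_m\le C\big(|f|_m\|v\|_2+\|f\|_2|v|_m\big).
\]
If $F$ is holomorphic and bounded on a neighborhood of $0$, and $\|v\|_2$ is small, then
\[
|F(v)|_m\le C\big(|F(0)|+|v|_m\big),\qquad |F(v)-F(0)-F'(0)v|_m\le C\|v\|_2|v|_m .
\]
The constants and the required smallness depend only on $m$, the neighborhood, and the bound.
\end{lemma}

\begin{proof}
Let $k=k_1+\dots+k_n$, with $k_i$ of largest length. Then $\jb k\le n\jb{k_i}$, $\om(k)\le n\,\om(k_i)$, and $e^{\tau\om(k)}\le\prod_je^{\tau\om(k_j)}$. Young's inequality and \eqref{wiener} give
\[
|f_1\cdots f_n|_m\le C^nn^{m+1/2}\sum_i|f_i|_m\prod_{j\ne i}\|f_j\|_2 .
\]
Take $n=2$ for the first claim. Sum over the Taylor series of $F$ for the others.
\end{proof}

\begin{lemma}\label{energy}
Let $m\ge3$, $K>0$, and $\tau=\tau_0-Kt\in[0,1]$. Let $\cA^\mu(t,x)$ be real symmetric matrices such that, at each time,
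\[
\cA^0\ge M^{-1}I,\qquad \|\cA^0\|_{H^3}+\|\partial_\mu\cA^\mu\|_{L^\infty}\le M.
\]
Put $A^j=(\cA^0)^{-1}\cA^j$. Let $V$ be real and solve $\partial_tV+A^j\partial_jV=f$, with $\cM V\in C^0_tH^1\cap C^1_tL^2$. Then $\cE_m(V)=(\cA^0\cM V,\cM V)_{L^2}$ satisfies
\begin{align*}
\frac d{dt}\cE_m(V)\le{}&\Big(C\sum_j\|A^j-\bar A^j\|_m-\frac KM\Big)[V]_m^2\\
&+C(1+K)\|V\|_m^2+C\{f\}_m[V]_m
\end{align*}
for any constant matrices $\bar A^j$, with $C=C(m,M)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{comm}
\|\mathsf S^{-1}[\cM,A]\partial_xV\|_{L^2}\le C\|A-\bar A\|_m[V]_m .
\end{equation}
We may assume $\bar A=0$. The commutator pairs $\hat A(j)$ with $\hat V(l)$, at frequency $k=j+l$, through a factor of size at most $|l||\cM(k)-\cM(l)|$.

Suppose $|j|\le|l|/2$ and $l\neq0$. Concavity gives
\[
|\om(k)-\om(l)|\le\min\big(\om(j),\,2|j|\om(l)/|l|\big),\qquad \om(l)\le2\om(k).
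\]
By the mean value theorem, and since $\om\ge1$, the factor is at most
\[
C|j|e^{\tau\om(j)}\om(k)^{1/2}\om(l)^{1/2}\cM(l).
\]
If instead $|j|>|l|/2$, the factor is at most $C\cM(j)\,|l|e^{\tau\om(l)}$. Young's inequality and \eqref{wiener} bound the two contributions by $C\|A\|_3[V]_m$ and $C\|A\|_m\|V\|_3$. This proves \eqref{comm}.

Next, $|\om(k)^{1/2}-\om(l)^{1/2}|\le\om(j)^{1/2}\le C\jb j^{1/2}$. So $[\mathsf S,\cA^0]$ is bounded on $L^2$, with norm at most $C\|\cA^0\|_{H^3}$. For $v=\cM V$ it follows that
\[
2(\cA^0v,\mathsf S^2v)\ge M^{-1}\|\mathsf Sv\|_{L^2}^2-C\|v\|_{L^2}^2,\qquad \|\mathsf S\cA^0v\|_{L^2}\le C\|\mathsf Sv\|_{L^2}.
\]
Integration by parts gives
\[
\frac d{dt}\cE_m(V)=\big((\partial_\mu\cA^\mu)v,v\big)+2\big(\cA^0v,\,-K\mathsf S^2v+\cM f-[\cM,A^j]\partial_jV\big).
\]
The lemma follows from this identity and the preceding bounds.
\end{proof}

\section{Derivation of the equations of motion}\label{derivation}

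\subsection{The general case}

Here $\simeq$ has the meaning of Section \ref{eom}. The connection coefficients and commutators of the frame are linear in $\partial U$. Up to $\simeq$, covariant derivatives of the first-order quantities are therefore frame derivatives of their components.

The first three relations in \eqref{ident} are components of $d(d\phi)=0$ and $d(du^\flat)=0$. Contracting $\nabla_\al\nabla_\be u^\al-\nabla_\be\nabla_\al u^\al=R_{\be\al}u^\al$ with $u^\be$ gives the fourth. Contracting it with $e_i^\be$ gives $e_jS_{ij}\simeq e_i\Theta+\Ric(u,e_i)$. Since $(\curl\bO)_i=e_j(S_{ij}-S_{ji})$, we get
\begin{equation}\label{shear}
e_j(S_{ij}+S_{ji})\simeq2e_i\Theta+2\Ric(u,e_i)-(\curl\bO)_i .
\end{equation}
The frame components of \eqref{tensor} are
\begin{gather*}
T_{00}=\ep+\chi(3\psi+\Theta),\qquad T_{0i}=-\la(\ba_i+\bw_i),\\
T_{ij}=\tfrac13T_{00}\delta_{ij}-\eta\big(S_{ij}+S_{ji}-\tfrac23\Theta\delta_{ij}\big).
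\end{gather*}
Hence
\begin{align*}
-\eta^{-1}u^\be\nabla^\al T_{\al\be}&\simeq a_1D(3\psi+\Theta)+a_2\dive(\ba+\bw),\\
\eta^{-1}e_i^\be\nabla^\al T_{\al\be}&\simeq a_2D(\ba_i+\bw_i)+a_1e_i\psi+\tfrac{a_1+2}3e_i\Theta-e_j(S_{ij}+S_{ji}).
\end{align*}
Substituting \eqref{ident} and \eqref{shear} gives \eqref{divframe}.

\subsection{Plane symmetry}

We use the notation of Section \ref{planeeq}. Orthonormality gives $\nabla_uE=au$ and $\nabla_EE=\vartheta u$. So $[D,E]=aD-\vartheta E$, and applying this to $x$, $t$, and $\phi$ gives \eqref{kin}.

We have $\nabla_\mu u^\mu=\vartheta+2h$ and $\nabla_\mu E^\mu=a+2\ell$. Since $T$ is traceless, the transverse pressure is $(\rho-P)/2$. The $E$-component of \eqref{divT} is then \eqref{mom}. The $u$-component is
\[
D\rho+EQ+(\rho+P)\vartheta+(3\rho-P)h+2Q(a+\ell)=0,
\]
which gives \eqref{en}.

The warped product formulas for the Einstein tensor $\mathsf G$ give
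\begin{align*}
\mathsf G(E,E)&=-2\mathcal R^{-1}\nabla^2\mathcal R(u,u)+\ell^2-h^2=-2Dh+2a\ell+\ell^2-3h^2,\\
\mathsf G(u,E)&=-2\mathcal R^{-1}\nabla^2\mathcal R(u,E)\\
&=-2(D\ell+h\ell-ah)=-2(Eh+h\ell-\vartheta\ell).
\end{align*}
By \eqref{EE}, these equal $P-\Lambda$ and $-Q$, respectively. This gives the first three relations in \eqref{grav}. The last follows from the Raychaudhuri identity
\[
D(\vartheta+2h)=Ea+a(a+2\ell)-\vartheta^2-2h^2-\Ric(u,u),
\]
in which $\Ric(u,u)=\rho-\Lambda$.

\section{The characteristic determinant}\label{chardet}

The principal symbol of \eqref{reduced} is block triangular. Its metric block is a nonzero multiple of $g^{\mu\nu}\xi_\mu\xi_\nu I$. Put $\xi_u=\xi(u)$ and $\underline\xi=(\xi(e_i))$. By \eqref{divframe}, up to invertible factors, the fluid block sends variations $(\dot\phi,\dot u)\in\RR\times\RR^3$, written in the frame, to
\[
\begin{pmatrix}
(3a_1\xi_u^2+a_2|\underline\xi|^2)\dot\phi+(a_1+a_2)\xi_u\,\underline\xi\cdot\dot u\\[2pt]
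(a_1+a_2)\xi_u\dot\phi\,\underline\xi+(a_2\xi_u^2-|\underline\xi|^2)\dot u+(1+a_3)(\underline\xi\cdot\dot u)\underline\xi
\end{pmatrix}.
\]
Splitting $\dot u$ into its parts along and orthogonal to $\underline\xi$, we find the determinant
\begin{equation}\label{det}
3a_1a_2\big(a_2\xi_u^2-|\underline\xi|^2\big)^2\big(\xi_u^2-z_+|\underline\xi|^2\big)\big(\xi_u^2-z_-|\underline\xi|^2\big),
\end{equation}
where $z_\pm$ are the roots of \eqref{poly}. Expanding,
\[
\mathcal P(z)=3a_1a_2z^2-2a_1(a_2+2)z+a_2a_3 .
\]
Under \eqref{range},
\begin{gather*}
\mathcal P(0)=a_2a_3\ge0,\qquad \mathcal P(\tfrac13)=-\tfrac43(a_1+a_2)<0,\\
\mathcal P(1)=\tfrac43\big(a_2(a_1-1)-3a_1\big)\ge0 .
\end{gather*}
Thus $0\le z_-<\frac13<z_+\le1$, and $z_-=0$ exactly when $a_1=4$. Since also $a_2>3$, the determinant \eqref{det} does not vanish for time-like $\xi$. Taking $\xi=dt$ shows that $\mathfrak M^{00}$ is invertible.

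\end{document}
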